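\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\trind}{trind}
\DeclareMathOperator{\trInd}{trInd}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\UW}{UW}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The small transfinite dimension of Smirnov's compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
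Smirnov's compacta $S_\alpha$ are the transfinite analogues of cubes. Their large transfinite dimension has been known since 1959, while for the small one only estimates were available in general. We compute $\trind S_\alpha$ for every countable ordinal $\alpha$. In particular, $\trind S_{\omega+n} = \omega+2$ for all $n \ge 2$. We also determine how large $\trInd$ can be on a compactum with given $\trind$, and we show that an $(n+1)$-cube with one open facet removed has compactness degree $2$ for all $n \ge 2$. The proofs rest on a construction of partitions of the cube that are locally nearly one-dimensional in the inductive sense.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The small and the large inductive dimensions of a compactum (a compact metrizable space) agree whenever they are finite. Both definitions make sense for ordinal values, and in the paper~\cite{smirnov} Smirnov showed that the large dimension takes every countable value. His examples are the ``transfinite cubes'' $S_\alpha$. Lev\v{s}enko~\cite{levsenko} bounded the large dimension in terms of the small one, which implies that the small dimensions of the $S_\alpha$ have no countable upper bound. In 1973 Luxemburg discovered that the two transfinite dimensions can differ; see~\cite{luxemburg} for a detailed account. They differ already for $S_{\omega+3}$.

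Recall that a \emph{partition} between disjoint closed sets $A_0, A_1 \subset X$ is a closed set whose complement is a union of two disjoint open sets, one containing $A_0$ and the other containing $A_1$. We call these open sets the \emph{sides} of the partition.

\begin{definition}
\label{def:trind}
The empty set is the only space with $\trind$ or $\trInd$ equal to $-1$. For a separable metrizable space $X$ and an ordinal $\alpha$, we write $\trInd X \le \alpha$ if between any two disjoint closed subsets of $X$ there is a partition $L$ with $\trInd L < \alpha$. The inequality $\trind X \le \alpha$ is defined in the same way, with one of the two sets required to be a point.
\end{definition}

We use the following standard facts without further mention (see~\cite{engelking}).
\begin{itemize}
  \item The small dimension is local: $\trind X \le \alpha$ if and only if every point has arbitrarily small open neighborhoods $O$ with $\trind \partial O < \alpha$.
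  \item Neither dimension increases when one passes to a closed subset.
  \item If one of the two dimensions is finite, then both equal the covering dimension.
\end{itemize}

Write $I = [0,1]$. \emph{Smirnov's compacta} are defined as follows: $S_0$ is a point, $S_{\alpha+1} = S_\alpha \times I$, and for a countable limit ordinal $\lambda$, the space $S_\lambda = \{\infty\} \cup \bigsqcup_{\alpha<\lambda} S_\alpha$ is the one-point compactification of the disjoint union. Smirnov's theorem says that $\trInd S_\alpha = \alpha$. Luxemburg's equality $\trind S_{\omega+3} = \omega+2$ left the following basic problem (for background, see~\cite{luxemburg}, \cite[Chapter~7]{engelking}, \cite{chatyrko}).

\begin{question}
\label{ques:smirnov}
What is $\trind S_\alpha$?
\end{question}

The best general upper bound we know of is due to Chatyrko~\cite{chatyrko}. Improving an estimate of Luxemburg, he proved that
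\[
\trind S_{\lambda+n} \le \lambda + \lceil \log_2 (n+1) \rceil
\]
for limit ordinals $\lambda$. Our first result answers Question~\ref{ques:smirnov} completely. Note that every infinite ordinal can be written uniquely as $\omega + \omega\beta + n$, with $\beta$ an ordinal and $n$ finite.

\begin{theorem}
\label{thm:smirnov}
Let $\alpha = \omega + \omega\beta + n$ be a countable ordinal. Then
\[
\trind S_\alpha =
\begin{cases}
\omega+\beta & \text{if } n = 0 \text{ and } \beta \text{ is not a successor},\\
\omega+\beta+1 & \text{if } n = 1, \text{ or } n = 0 \text{ and } \beta \text{ is a successor},\\
\omega+\beta+2 & \text{if } n \ge 2.
\end{cases}
\]
\end{theorem}

Thus the logarithm can be replaced by the constant $2$, and the limit part of the ordinal can drop as well. For instance, $\trind S_\alpha = \omega+2$ for all $\alpha$ from $\omega+2$ to $\omega+\omega+1$, and $\trind S_{\omega^2} = \omega+\omega$.

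Our second result finds the largest possible gap between the two dimensions. Lev\v{s}enko's bound for compacta is $\trInd X \le \omega \cdot \trind X$. His argument in fact shows that $\trind X \le \omega+\beta$ implies $\trInd X \le \omega+\omega\beta$ (see Corollary~\ref{cor:levsenko}). This cannot be improved for any $\beta$.

\begin{theorem}
\label{thm:gap}
For every countable ordinal $\beta$ there is a compactum $X$ with $\trind X = \omega+\beta$ and $\trInd X = \omega+\omega\beta$.
\end{theorem}

The same method settles a finite-dimensional relative of Question~\ref{ques:smirnov}. The \emph{compactness degree} $\cmp X$ is defined like the small inductive dimension, except that the value $-1$ is given to all compact spaces. De~Groot and Nishiura~\cite{degroot} considered the cube with an open facet removed,
\[
Z_n = I^{n+1} \setminus \big((0,1)^n \times \{0\}\big),
\]
and asked whether $\cmp Z_n = n$; see also~\cite{aarts}. This is so for $n \le 2$. Chatyrko and Hattori~\cite{hattori} gave a negative answer for $n \ge 5$ by proving an upper bound of order $\log_2 n$. To our knowledge, no better general bound was known.

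\begin{theorem}
\label{thm:cmp}
$\cmp Z_n = 2$ for every $n \ge 2$.
\end{theorem}

The idea behind these results comes from metric geometry. Developing an example of Gromov~\cite[Example~H$_1''$]{gromov}, Balitskiy and Berdnikov~\cite[Theorem~1.4]{bb} perturbed a flat $n$-torus by the \emph{join map} of a very fine triangulation. The result carries the same homology class, but each of its unit balls is close to a graph. The large dimension detects global properties of the first kind, whereas the small dimension is local, so one would like to use such manifolds as partitions. The obstacle is that they have codimension $n-1$, and so do not separate when $n > 2$. We keep the join map, but let the perturbation take place in a tree instead of a vector space. This gives the following statement in codimension one. Here the Urysohn width $\UW_0$ of a compact set is the supremum of the diameters of its connected components.

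\begin{theorem}
\label{thm:cube}
Let $A_0, A_1 \subset I^n$ be disjoint closed sets. There is a sequence of partitions $H_k \subset I^n$ between them with the following property. For every $x \in I^n$ and $\eps>0$, there are $\delta>0$ and partitions $P_k$ in $H_k$ between $\{y \in H_k : |y-x| \le \delta\}$ and $\{y \in H_k : |y-x| \ge \eps\}$, such that $\UW_0(P_k) \to 0$.
\end{theorem}

\section{Bounding dimension from below}
\label{sec:lower}

The lower bounds need only classical arguments, which we recall here.

The \textbf{first tool} is Smirnov's argument~\cite{smirnov}, in the following form.

\begin{lemma}
\label{lem:faces}
Let $S_\alpha \times I^k = L_0 \supset L_1 \supset \ldots \supset L_k$, where $L_i$ is a partition in $L_{i-1}$ between the sets on which the $i$th coordinate of $I^k$ equals $0$ and $1$. Then $\trInd L_k \ge \alpha$.
\end{lemma}

\begin{proof}
We induct on $\alpha$, for all $k$ at once. For $\alpha = 0$ the claim is that $L_k \neq \varnothing$, which is the classical theorem on partitions of the cube~\cite[Section~1.8]{engelking}. For a limit $\alpha$, intersect the $L_i$ with $S_{\alpha'} \times I^k$ for every $\alpha' < \alpha$. If $\alpha = \alpha'+1$, write $L_0 = S_{\alpha'} \times I^{k+1}$, with the new coordinate placed last. Every partition $L_{k+1}$ in $L_k$ for that coordinate has $\trInd L_{k+1} \ge \alpha'$, so $\trInd L_k \ge \alpha$.
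\end{proof}

The \textbf{second tool} is Lev\v{s}enko's finite sum theorem (\cite{levsenko}; see also~\cite[Section~7.2]{engelking}). We need only the following consequence of it.

\begin{lemma}
\label{lem:sum}
Let $\lambda$ be a limit ordinal. If a compactum $X$ is a finite union of closed sets with $\trInd < \lambda$, then $\trInd X < \lambda$.
\end{lemma}

\begin{corollary}
\label{cor:levsenko}
If $X$ is a compactum and $\trind X \le \omega+\beta$, then $\trInd X \le \omega+\omega\beta$.
\end{corollary}

\begin{proof}
Given disjoint closed sets $A_0, A_1$, cover $A_0$ by finitely many open sets $O_i$ whose closures miss $A_1$ and for which $\trind \partial O_i < \omega+\beta$. Then $\trInd \partial O_i < \omega+\omega\beta$, either by induction on $\beta$ or because $\partial O_i$ is finite-dimensional. The boundary of $\bigcup O_i$ is a partition contained in $\bigcup \partial O_i$, and Lemma~\ref{lem:sum} applies.
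\end{proof}

\begin{corollary}
\label{cor:lower}
Let $\lambda = \omega+\omega\beta$. Then $\trind S_{\lambda+1} \ge \omega+\beta+1$ and $\trind S_{\lambda+2} \ge \omega+\beta+2$.
\end{corollary}

\begin{proof}
The first bound follows from Corollary~\ref{cor:levsenko}, since $\trInd S_{\lambda+1} > \lambda$.

Suppose the second bound fails. Then $S_\lambda \times I^2$ contains a partition $L$ between $(\infty,0,0)$ and $S_\lambda \times \{1\} \times I$ with $\trind L \le \omega+\beta$, and hence with $\trInd L \le \lambda$. One side of $L$ contains $S' \times \{0\} \times [0,\delta]$, where $\delta>0$ and $S'$ is $S_\lambda$ with finitely many summands removed. The set $L_1 = L \cap (S' \times I \times [0,\delta])$ contains a partition $L_2$ between the levels $0$ and $\delta$ of the last coordinate, with $\trInd L_2 < \lambda$. But Lemma~\ref{lem:faces} gives $\trInd L_2 \ge \alpha$ for every summand $S_\alpha \subset S'$, and these $\alpha$ have supremum $\lambda$.
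\end{proof}

\section{Partitions that are locally nearly one-dimensional}
\label{sec:thin}

Throughout this section, $Y$ is a countable locally finite simplicial complex of dimension at most $n$, and $\pi : Y \to \R^d$ is a continuous map. The \emph{size} of a set $D \subset Y$ is $\diam \pi(D)$. We assume that for every $\eta>0$ only finitely many simplices have size at least $\eta$. Two examples will be used.
\begin{itemize}
  \item $Y = \{1,2,\ldots\} \times I^n$, the $k$th cube is triangulated with mesh less than $1/k$, and $\pi$ is the projection to $I^n$.
  \item $Y = (0,1)^n$, the simplices shrink as they approach the boundary, and $\pi$ is the inclusion.
\end{itemize}
Closed and open balls in $\R^d$ are denoted by $B(x,r)$ and $B^\circ(x,r)$.

\begin{definition}
\label{def:thin}
A subset of $Y$ is \emph{dust} if it is a disjoint union of relatively open \emph{pieces}, each with compact closure in $Y$, such that for every $\eta>0$ only finitely many pieces have size at least $\eta$.

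A closed set $H \subset Y$ is \emph{thin} if for every $x \in \R^d$ and $\eps>0$ there are $\delta \in (0,\eps)$ and disjoint closed sets $E^+, E^- \subset H$ such that $H \setminus (E^+ \cup E^-)$ is dust, and
\[
E^+ \supset H \cap \pi^{-1}(B(x,\delta)), \qquad E^- \supset H \setminus \pi^{-1}(B^\circ(x,\eps)).
\]
\end{definition}

Clearly, a subset of dust is dust. The goal of this section is the following statement.

\begin{proposition}
\label{prop:thin}
For any disjoint compact sets $A_0, A_1 \subset \R^d$, there is a thin partition in $Y$ between $\pi^{-1}(A_0)$ and $\pi^{-1}(A_1)$.
\end{proposition}

Theorem~\ref{thm:cube} follows by applying it to the first example. Indeed, let $H_k$ be the part of the thin partition lying in the $k$th cube, and let $P_k$ be any partition in $H_k$ between the traces of $E^+$ and $E^-$.

Here is the plan. For each ball of a countable base of $\R^d$ we must be able to cut $H$ around that ball. Using the join map, we assign to each ball a \emph{wall} in $Y$ whose complement is dust, so it will suffice to find a cut that avoids the wall. At most $n$ walls pass through any point, and therefore at most $n$ balls have to be dealt with at a time. The main task is to do this consistently as the set of balls changes.

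\subsection{Walls from the join map}

Pass to the barycentric subdivision of $Y$, whose vertices are colored by $0, \ldots, n$ in the usual way. In the language of~\cite[Section~4.1]{bb}, this represents $Y$ as a local join of $n+1$ discrete sets. The join map $\tau = (\tau_0, \ldots, \tau_n) : Y \to \triangle^n$ is affine on simplices and sends the vertices of color $i$ to the $i$th vertex of the standard simplex. Varying a level of $\tau$ gives a version of the Kolmogorov--Ostrand covers~\cite{ostrand}.

\begin{lemma}
\label{lem:walls}
For any positive numbers $\eta_1, \eta_2, \ldots$ there are subcomplexes $W_1, W_2, \ldots$ of a subdivision of $Y$ such that
\begin{enumerate}
  \item every point lies in at most $n$ of the $W_j$;
  \item every simplex of $W_j$ has size less than $\eta_j$;
  \item $Y \setminus W_j$ is dust.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick distinct numbers $a_j \in (0, \frac{1}{n+1})$ and put $V_j = \bigcup_i \tau_i^{-1}(a_j)$. At most $n$ of the numbers $\tau_i(y)$ are less than $\frac{1}{n+1}$, so every point $y$ lies in at most $n$ of the $V_j$.

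For $y \notin V_j$, consider the set of vertices at which the barycentric coordinate of $y$ exceeds $a_j$. This set is nonempty and is locally constant in $y$. Sorting points according to it, we split $Y \setminus V_j$ into a locally finite family of open pieces. Each piece lies in the star of a vertex, so $Y \setminus V_j$ is dust.

Enumerate the vertices. Let $Y_j$ be the union of the simplices that contain none of the first $j$ vertices and meet no simplex of size at least $\eta_j$. Put $W_j = V_j \cap Y_j$. These polyhedra form a locally finite family, so they are subcomplexes of a common subdivision. They satisfy (1) and (2). The set $Y \setminus Y_j$ is open and relatively compact. Merging it with the finitely many pieces of $Y \setminus V_j$ that meet it, we obtain (3).
\end{proof}

\subsection{Consistent words}

Let $J = \{1,2,\ldots\}$. Let $G$ be the free product of groups of order two, with one generator $[T]$ for each finite subset $T \subset J$, including $T = \varnothing$. For a finite set $M \subset J$ and for $j \in J$, consider the subgroups
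\[
G_M = \langle\, [T] : T \subset M \,\rangle, \qquad
G_j^+ = \langle\, [T] : j \in T \,\rangle, \qquad
G_j^- = \langle\, [T] : j \notin T \,\rangle,
\]
and the endomorphisms of $G$ given by
\[
p_M [T] = [T \cap M], \qquad q_j [T] = [T \setminus \{j\}], \qquad e_j [T] = [T \cup \{j\}].
\]
The following properties are checked on generators.
\begin{itemize}
  \item The $q_l$ commute with one another and preserve every $G_j^-$.
  \item The image of $e_j$ lies in $G_j^+$. We have $q_j e_j = q_j$, and $e_j q_j$ is the identity on $G_j^+$.
  \item For $l \neq j$, the map $e_j$ commutes with $q_l$ and preserves both $G_l^+$ and $G_l^-$.
\end{itemize}

Put $b_m = 1 \cdot 3 \cdots (2m+1)$, so that $b_0 = 1$, and abbreviate $M \setminus \{j\}$ to $M - j$. No continuity is required of the functions in the next lemma.

\begin{lemma}
\label{lem:words}
Let $c_j \in \R^d$ and $0 < r_j \le \rho$ for $j \in J$. Any function $g_\varnothing : \R^d \to G_\varnothing = \{1, [\varnothing]\}$ is part of a family of functions $g_M : \R^d \to G_M$, indexed by the finite sets $M \subset J$, such that the following holds for $m = |M|$ and all $j \in M$.
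\begin{enumerate}
  \item $q_j g_M = g_{M-j}$.
  \item If $x, y \in B(c_j, r_j/b_m)$, then $g_M(x)^{-1} g_M(y) \in G_j^+$.
  \item If $x \notin B(c_j, b_m r_j)$, then $g_M(x) \in G_j^-$.
  \item If $g_\varnothing$ is constant on $B(x, 2m\rho)$, then $g_M(x) = g_\varnothing(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M = \{j_1, \ldots, j_m\}$, $m \ge 1$, and suppose the functions have been constructed for all smaller sets.

\textbf{Step 1.} We first arrange everything except (2). The formula is the one Moore used to fill horns in simplicial groups (see~\cite[\S 17]{may}). Put $u_0 = 1$ and define, pointwise,
\[
u_i = g_{M-j_i} \cdot (q_{j_i} u_{i-1})^{-1} \cdot u_{i-1}, \qquad 1 \le i \le m.
\]
Then $q_{j_i} u_i = g_{M-j_i}$. For $s<i$ we get, by induction on $i$,
\[
q_{j_s} u_i = g_{M-j_i-j_s} \cdot (q_{j_i} g_{M-j_s})^{-1} \cdot g_{M-j_s} = g_{M-j_s}.
\]
So the function $u = u_m : \R^d \to G_M$ satisfies (1).

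If $x \notin B(c_j, b_{m-1} r_j)$, then $g_{M-l}(x) \in G_j^-$ for all $l \in M$. For $l \neq j$ this is (3), and for $l = j$ it holds because $G_{M-j} \subset G_j^-$. Hence $u(x) \in G_j^-$. If $g_\varnothing$ is constant on $B(x, 2(m-1)\rho)$, then all the $g_{M-l}(x)$ equal $g_\varnothing(x)$, and so does $u(x)$. Thus $u$ satisfies (3) and (4) with $m-1$ in place of $m$.

\textbf{Step 2.} Call the balls $B(c_j, r_j/b_m)$, $j \in M$, the \emph{cores}. Outside the cores we put $g_M = u$. Let $\Omega$ be a connected component of the union of the cores, and let $j$ be the index of a largest core in $\Omega$. Every point of $\Omega$ is within $(2m-1) r_j / b_m$ of $c_j$. Therefore
\[
\Omega \subset B(c_j, R), \qquad \text{where } R = r_j / b_{m-1}.
\]
Call $l \in M$ \emph{small} if $b_{m-1} r_l < R/m$. The diameters of the balls $B(c_l, b_{m-1} r_l)$ with $l$ small add up to less than $2R$. So these balls do not cover a diameter of $B(c_j,R)$, and we can pick $z \in B(c_j,R)$ outside all of them. Define
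\begin{equation}
\label{eq:core}
g_M(x) = u(z) \cdot e_j\big( g_{M-j}(z)^{-1} g_{M-j}(x) \big), \qquad x \in \Omega.
\end{equation}
Do this for every component $\Omega$.

\textbf{Step 3.} It remains to verify the four properties on $\Omega$.

(1) Since $q_j e_j = q_j$, applying $q_j$ to~\eqref{eq:core} gives $g_{M-j}(x)$. Let $l \in M - j$. Both $z$ and $x$ lie in $B(c_j, r_j/b_{m-1})$, so $w = g_{M-l}(z)^{-1} g_{M-l}(x)$ belongs to $G_j^+$, by (2) for $M-l$. Using $q_l g_{M-j} = q_j g_{M-l}$, we obtain
\[
q_l g_M(x) = g_{M-l}(z) \cdot e_j q_j (w) = g_{M-l}(z) \cdot w = g_{M-l}(x).
\]

(2) Let $x, y$ lie in the core with index $l$, contained in $\Omega$. Then
\[
g_M(x)^{-1} g_M(y) = e_j\big( g_{M-j}(x)^{-1} g_{M-j}(y) \big).
\]
This element lies in $G_j^+$. If $l \neq j$, it lies in $G_l^+$ by (2) for $M-j$.

(3) Let $l \in M$ and $x \in \Omega \setminus B(c_l, b_m r_l)$. Then $l \neq j$. We claim that $z \notin B(c_l, b_{m-1} r_l)$. For small $l$ this holds by the choice of $z$. Otherwise $|x-z| \le 2R \le 2m b_{m-1} r_l$, and so
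\[
|z - c_l| > (b_m - 2m b_{m-1}) r_l = b_{m-1} r_l.
\]
Consequently $u(z)$, $g_{M-j}(z)$ and $g_{M-j}(x)$ all lie in $G_l^-$, and so does $g_M(x)$.

(4) We have $|x-z| \le 2\rho$. If $g_\varnothing$ is constant on $B(x,2m\rho)$, it is therefore constant on the balls of radius $2(m-1)\rho$ around both $x$ and $z$. Then $u(z)$, $g_{M-j}(z)$ and $g_{M-j}(x)$ all equal $g_\varnothing(x)$, and so does $g_M(x)$.
\end{proof}

\subsection{Gluing in a tree}

Let $\mathcal{T}$ be the Cayley tree of $G$. Its vertices are the elements of $G$, and $g$ is joined to $g[T]$ by one edge with \emph{label} $T$. The endomorphism $p_M$ induces a simplicial map of $\mathcal{T}$, also denoted by $p_M$, which takes an edge labeled $T$ onto an edge labeled $T \cap M$. Let $\chi : \mathcal{T} \to [0,1]$ be affine on edges, equal to $0$ on words of even length, and equal to $1$ on words of odd length. Then $\chi \circ p_M = \chi$, and $\chi^{-1}(1/2)$ is the set of midpoints of edges.

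\begin{proof}[Proof of Proposition~\ref{prop:thin}]
If $A_0$ or $A_1$ is empty, the empty partition will do. Otherwise pick $\rho>0$ with $(2n+1)\rho < \frac12 \dist(A_0,A_1)$. Let $g_\varnothing(x) = 1$ if $\dist(x,A_0) \le \dist(x,A_1)$, and $g_\varnothing(x) = [\varnothing]$ otherwise. Let $(c_j,r_j)$, $j \in J$, run over all pairs of a rational point of $\R^d$ and a rational number in $(0,\rho]$. Take the functions $g_M$ of Lemma~\ref{lem:words}, and the walls $W_j$ of Lemma~\ref{lem:walls} with $\eta_j = r_j/(2b_n)$. Subdivide further so that all simplices of $Y$ have size less than $\rho$.

\textbf{Step 1: a subtree for each simplex.} For a closed simplex $\sigma$, let $M(\sigma) = \{j : \sigma \subset W_j\}$. This set has at most $n$ elements. Say that $T \subset M(\sigma)$ is \emph{allowed} for $\sigma$ if, for all $j \in M(\sigma)$,
\begin{equation}
\label{eq:allowed}
\begin{aligned}
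\pi(\sigma) \subset B(c_j, r_j/b_n) \quad &\Longrightarrow \quad j \in T, \\
\pi(\sigma) \cap B(c_j, b_n r_j) = \varnothing \quad &\Longrightarrow \quad j \notin T.
\end{aligned}
\end{equation}
Let $G(\sigma)$ be generated by the allowed $[T]$. By uniqueness of reduced words, $G(\sigma)$ is the intersection of $G_{M(\sigma)}$ with the subgroups $G_j^\pm$ dictated by~\eqref{eq:allowed}. So properties (2) and (3) of Lemma~\ref{lem:words} show that all values of $g_{M(\sigma)}$ on $\pi(\sigma)$ lie in one left coset of $G(\sigma)$. This coset spans a subtree $\Phi(\sigma) \subset \mathcal{T}$, all of whose edges have allowed labels.

Let $\sigma'$ be a face of $\sigma$. Then $M(\sigma') \supset M(\sigma)$, and if $T$ is allowed for $\sigma'$, then $T \cap M(\sigma)$ is allowed for $\sigma$. Also $p_{M(\sigma)} g_{M(\sigma')} = g_{M(\sigma)}$, by property (1). It follows that
\begin{equation}
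\label{eq:carrier}
p_{M(\sigma)} \big(\Phi(\sigma')\big) \subset \Phi(\sigma).
\end{equation}

\textbf{Step 2: the partition.} We construct continuous maps $F_\sigma : \sigma \to \Phi(\sigma)$ such that
\begin{equation}
\label{eq:glue}
F_\sigma|_{\sigma'} = p_{M(\sigma)} \circ F_{\sigma'} \qquad \text{for all faces } \sigma' \subset \sigma.
\end{equation}
If $\pi(\sigma)$ meets $A_0$, then property (4) gives $g_M \equiv 1$ on $\pi(\sigma)$ whenever $|M| \le n$. On such simplices and their faces, let the maps be constant with value $1$. In the same way, use the constant $[\varnothing]$ on the simplices whose images meet $A_1$, and on their faces. On the remaining simplices, proceed by induction on dimension. Formula~\eqref{eq:glue} prescribes $F_\sigma$ on $\partial\sigma$. The prescriptions of different faces agree, because $p_{M(\sigma)} p_{M(\sigma')} = p_{M(\sigma)}$. The values lie in $\Phi(\sigma)$ by~\eqref{eq:carrier}, and $\Phi(\sigma)$ is contractible, so the map extends to $\sigma$.

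The functions $\chi \circ F_\sigma$ fit together into a continuous function $f : Y \to [0,1]$, equal to $0$ on $\pi^{-1}(A_0)$ and to $1$ on $\pi^{-1}(A_1)$. Our partition is $H = f^{-1}(1/2)$.

\textbf{Step 3: $H$ is thin.} Given $x$ and $\eps$, choose $j$ so that $(b_n+1) r_j < \eps$ and $|c_j - x| < \eta_j/2$. Put $\delta = \eta_j/2$.

Let $y \in H \cap W_j$, and let $\sigma \subset W_j$ be a simplex containing $y$. Then $F_\sigma(y)$ is the midpoint of an edge with some label $T$. Call $y$ \emph{inner} if $j \in T$, and \emph{outer} otherwise. By~\eqref{eq:glue}, this does not depend on the choice of $\sigma \subset W_j$. The inner points form a closed set, since they do so in each simplex of $W_j$. The same is true of the outer points.

Recall that $\sigma$ has size less than $\eta_j$. If $|\pi(y) - x| \le \delta$, then $\pi(\sigma) \subset B(c_j, 2\eta_j) = B(c_j, r_j/b_n)$, so $y$ is inner by~\eqref{eq:allowed}. If $|\pi(y)-x| \ge \eps$, then the distance from $c_j$ to $\pi(\sigma)$ exceeds $\eps - 2\eta_j > b_n r_j$, so $y$ is outer. Therefore the closed sets
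\begin{align*}
E^+ &= \{\text{inner points}\} \cup \big(H \cap \pi^{-1}(B(x,\delta))\big), \\
E^- &= \{\text{outer points}\} \cup \big(H \setminus \pi^{-1}(B^\circ(x,\eps))\big)
\end{align*}
are disjoint. The rest of $H$ lies in $Y \setminus W_j$, and so it is dust.
\end{proof}

\section{Computing the dimensions}
\label{sec:compute}

\subsection{Smirnov's compacta}

The induction runs on the following statement, in which partitions between arbitrary closed sets are measured by the small dimension.

\begin{proposition}
\label{prop:partition}
Let $\beta$ be a countable ordinal and $\alpha < \omega+\omega\beta$. Between any two disjoint closed subsets of $S_\alpha$ there is a partition $L$ with $\trind L \le \omega+\beta$.
\end{proposition}

We set up notation for the inductive step. Let $\lambda = \omega+\omega\beta$, and enumerate the ordinals below $\lambda$ as $\alpha_1, \alpha_2, \ldots$. Then
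\[
S_{\lambda+n} = S_\lambda \times I^n = K \cup \bigsqcup_k X_k, \qquad K = \{\infty\} \times I^n, \quad X_k = S_{\alpha_k} \times I^n = S_{\alpha_k+n}.
\]
Each $X_k$ is open and closed, and $\alpha_k + n < \lambda$. Denote by $N(x,\eps,k_0)$ the set of points of $K \cup \bigcup_{k \ge k_0} X_k$ whose projection to $I^n$ lies in $B^\circ(x,\eps)$. These sets form a neighborhood base at $(\infty,x)$.

Let $Y = \{1,2,\ldots\} \times I^n$, as in Section~\ref{sec:thin}. For $D \subset Y$, let $D_k \subset I^n$ be its $k$th slice, and put
\[
\widehat{D} = K \cup \bigcup_k \,(S_{\alpha_k} \times D_k).
\]

\begin{lemma}
\label{lem:step}
Suppose that Proposition~\ref{prop:partition} holds for $\beta$. Then $\trind X_k \le \omega+\beta+1$ for all $k$, and $\trind \widehat{H} \le \omega+\beta+1$ for every thin set $H \subset Y$.
\end{lemma}

\begin{proof}
The first claim is immediate, and it takes care of the points of $\widehat{H} \setminus K$. Consider a point $(\infty,x)$ and its neighborhood $N(x,\eps,k_0)$. Take $\delta$ and $E^\pm$ from Definition~\ref{def:thin}. By assumption, for each $k \ge k_0$ there is a partition $Q_k$ in $X_k$ between $S_{\alpha_k} \times E_k^+$ and $S_{\alpha_k} \times E_k^-$, with $\trind Q_k \le \omega+\beta$. Let $U_k$ be the side containing the first of these sets. Then
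\[
O = \big(K \cap N(x,\delta,k_0)\big) \cup \bigcup_{k \ge k_0} (U_k \cap \widehat{H})
\]
contains $\widehat{H} \cap N(x,\delta,k_0)$, so it is open in $\widehat{H}$. It is contained in $N(x,\eps,k_0)$, and its boundary lies in
\[
P = K \cup \bigcup_{k \ge k_0} (Q_k \cap \widehat{H}).
\]
It suffices to show that $\trind P \le \omega+\beta$. Outside $K$ this holds by the choice of the $Q_k$.

Consider a point $(\infty,y)$, and let $\eta>0$. We have $P \subset \widehat{D}$, where $D = H \setminus (E^+ \cup E^-)$ is dust. Let $k_1$ be so large that the pieces of $D$ of size at least $\eta$ miss all cubes with $k \ge k_1$. Let $D'$ be the union of the pieces whose projections meet $B^\circ(y,\eta)$, and put
\[
O' = \big(K \cap N(y,\eta,k_1)\big) \cup \bigcup_{k \ge k_1} \big(P \cap (S_{\alpha_k} \times D'_k)\big).
\]
Then $P \cap N(y,\eta,k_1) \subset O' \subset N(y,2\eta,k_1)$, and $O' \cap X_k$ is open and closed in $P \cap X_k$ for every $k$. So $O'$ is open in $P$, and its boundary lies in $K$. Thus $(\infty,y)$ has arbitrarily small neighborhoods in $P$ with finite-dimensional boundaries.
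\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
We induct on $\beta$. For $\beta = 0$ the space $S_\alpha$ is a finite-dimensional cube. For a limit $\beta$ we have $\alpha < \omega+\omega\beta'$ for some $\beta'<\beta$. So it remains to pass from $\beta$ to $\beta+1$, and the new cases are $\alpha = \lambda+n$ with $n$ finite.

Let $C_0, C_1 \subset S_{\lambda+n}$ be disjoint and closed. Identify $K$ with $I^n$, and choose disjoint compact neighborhoods $A_i \subset I^n$ of the sets $C_i \cap K$. By compactness, there is $k_0$ such that $C_i \cap X_k \subset S_{\alpha_k} \times A_i$ for $k \ge k_0$. Proposition~\ref{prop:thin} gives a thin partition $H \subset Y$ with sides $V^i \supset \pi^{-1}(A_i)$. The two sets
\[
(\{\infty\} \times \interior_{I^n} A_i) \cup \bigcup_{k \ge k_0} (S_{\alpha_k} \times V^i_k), \qquad i = 0,1,
\]
are open and disjoint. Add to them disjoint open neighborhoods of $C_0 \cap X_k$ and $C_1 \cap X_k$ in $X_k$, for all $k<k_0$. What is left is a partition between $C_0$ and $C_1$ contained in $\widehat{H} \cup \bigcup_{k<k_0} X_k$. By Lemma~\ref{lem:step} and locality, its small dimension is at most $\omega+\beta+1$.
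\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smirnov}]
Let $\lambda = \omega+\omega\beta$. For $n \ge 1$, the lower bounds are given by Corollary~\ref{cor:lower}, since $S_{\lambda+2} \subset S_{\lambda+n}$ when $n \ge 2$. Proposition~\ref{prop:partition}, applied with $\beta+1$, gives $\trind S_{\lambda+n} \le \omega+\beta+2$. This settles the case $n \ge 2$.

For $n=1$, the whole complex $Y$ is thin. Indeed, take $\delta = \eps/2$ and
\[
E_k^+ = \{t \in I : |t-x| \le \delta\}, \qquad E_k^- = \{t \in I : |t-x| \ge \delta + \delta/k\}.
\]
Since $\widehat{Y} = S_{\lambda+1}$, Lemma~\ref{lem:step} gives $\trind S_{\lambda+1} \le \omega+\beta+1$.

Finally, the point $\infty \in S_\lambda$ has a base of neighborhoods with empty boundary, so $\trind S_\lambda = \sup_{\alpha<\lambda} \trind S_\alpha$. For $\beta=0$ this is $\omega$. For $\beta>0$ it equals $\sup_{\beta'<\beta} (\omega+\beta'+2)$, which is $\omega+\beta+1$ if $\beta$ is a successor, and $\omega+\beta$ otherwise.
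\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For each $\alpha < \lambda = \omega+\omega\beta$, Proposition~\ref{prop:partition} gives a partition $L_\alpha$ between the two ends of $S_\alpha \times I$ with $\trind L_\alpha \le \omega+\beta$. By Lemma~\ref{lem:faces}, $\trInd L_\alpha \ge \alpha$. The one-point compactification $X$ of $\bigsqcup_{\alpha<\lambda} L_\alpha$ therefore has $\trind X \le \omega+\beta$ and $\trInd X \ge \lambda$. By Corollary~\ref{cor:levsenko}, both inequalities are equalities.
\end{proof}

\subsection{The cube without an open facet}

Like $\trind$, the compactness degree does not increase when one passes to a closed subset. Let $Y = (0,1)^n$ and $\Sigma = \partial I^n$. For a closed set $F \subset I^n$, write $Z(F) = Z_n \cap (F \times I)$. We call the last coordinate the \emph{height}.

\begin{lemma}
\label{lem:cylinder}
Let $m \ge 0$. If every point of $F \cap \Sigma$ has arbitrarily small open neighborhoods $O$ in $F$ with $\cmp Z(\partial O) < m$, then $\cmp Z(F) \le m$.
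\end{lemma}

\begin{proof}
Points of positive height have compact neighborhoods. Every other point lies in $\Sigma \times \{0\}$, and there we use the neighborhoods $Z_n \cap (O \times [0,h))$. The boundary of such a neighborhood is closed in $Z(\partial O) \cup (F \times \{h\})$. If $m = 0$, this union is compact. If $m \ge 1$, it has $\cmp < m$, because it is locally compact at positive heights and coincides with $Z(\partial O)$ near height zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cmp}]
For the upper bound we apply Lemma~\ref{lem:cylinder} three times. Each time, $x \in \Sigma$ and $\eps>0$ are given.

\textbf{Step 1.} If $P$ is dust and is closed in $Y$, then $\cmp Z(\Sigma \cup P) \le 0$. Indeed, choose $\delta \in (0,\eps)$ so that $B^\circ(x,\delta)$ misses all pieces of $P$ of size at least $\eps$. This is possible because they are finite in number and relatively compact in $Y$. The union of $\Sigma \cap B^\circ(x,\delta)$ with the pieces meeting $B^\circ(x,\delta)$ is open in $\Sigma \cup P$ and lies in $B^\circ(x,2\eps)$. Its boundary is contained in $\Sigma$, and $Z(\Sigma)$ is compact.

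\textbf{Step 2.} If $H$ is thin, then $\cmp Z(\Sigma \cup H) \le 1$. Take $\delta$ and $E^\pm$ from Definition~\ref{def:thin}. Let $P$ be a partition in $H$ between $E^+$ and $E^-$, with the side $U \supset E^+$. The set $U \cup (\Sigma \cap B^\circ(x,\delta))$ is open in $\Sigma \cup H$ and lies in $B^\circ(x,\eps)$. Its boundary is contained in $\Sigma \cup P$, and $P$ is dust.

\textbf{Step 3.} $\cmp Z_n \le 2$. Apply Proposition~\ref{prop:thin} to $A_0 = B(x,\eps/2)$ and $A_1 = I^n \setminus B^\circ(x,\eps)$. We get a thin partition $H$ with a side $U \supset Y \cap A_0$. The set $U \cup (\Sigma \cap B^\circ(x,\eps/2))$ is open in $I^n$ and lies in $B^\circ(x,\eps)$. Its boundary is contained in $\Sigma \cup H$.

The lower bound is known, and we include the argument for completeness. Since $Z_2$ embeds in $Z_n$ as a closed subset, it is enough to rule out $\cmp Z_2 \le 1$. If this inequality holds, the point $(\frac12,0,0)$ has an open neighborhood in $Z_2$ whose closure lies in $\{x_1 < \frac34\}$ and whose boundary $L$ has $\cmp L \le 0$. Put $R_h = [\frac12,\frac34] \times [0,\delta] \times \{h\}$. For a small $\delta>0$ and all $h \in (0,\delta]$, the set $L \cap R_h$ is a partition in $R_h$ between the sides $x_1 = \frac12$ and $x_1 = \frac34$.

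The set $L \cap R_0$ is compact and lies in $\{x_2 = 0\}$. Taking a finite union of small neighborhoods, we find an open subset $V$ of $L$ with compact boundary, such that $L \cap R_0 \subset V \subset \{x_2<\delta\}$. By compactness, for small $h>0$ the boundary of $V$ misses $R_h$, and $V$ contains $L \cap R_h \cap \{x_2=0\}$. Then the empty set is a partition in $L \cap R_h$ between the levels $x_2=0$ and $x_2=\delta$. This contradicts Lemma~\ref{lem:faces} with $\alpha=0$ and $k=2$.
\end{proof}

\section{Open problems}

\begin{question}
For small $\eps$, our proof of Theorem~\ref{thm:cube} allows a ratio $\eps/\delta$ of order $b_n^2$, which grows faster than exponentially in $n$. Can this ratio be made polynomial in $n$?
\end{question}

\begin{question}
Let $X$ be a compactum for which $\trind X$ is defined and infinite. Is it true that $\trind (X \times I^n) \le \trind X + 2$ for all $n$? By Theorem~\ref{thm:smirnov}, this holds when $X$ is one of Smirnov's compacta.
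\end{question}

\begin{thebibliography}{99}

\bibitem{aarts}
J.~M. Aarts and T.~Nishiura.
\newblock {\em Dimension and Extensions}.
\newblock North-Holland, Amsterdam, 1993.

\bibitem{bb}
A.~Balitskiy and A.~Berdnikov.
\newblock Local-to-global {U}rysohn width estimates.
\newblock {\em J. Reine Angew. Math.}, 780:265--274, 2021.

\bibitem{chatyrko}
V.~A. Chatyrko.
\newblock On finite sum theorems for transfinite inductive dimensions.
\newblock {\em Fund. Math.}, 162:91--98, 1999.

\bibitem{hattori}
V.~A. Chatyrko and Y.~Hattori.
\newblock On a question of de {G}root and {N}ishiura.
\newblock {\em Fund. Math.}, 172:107--115, 2002.

\bibitem{engelking}
R.~Engelking.
\newblock {\em Theory of Dimensions, Finite and Infinite}.
\newblock Heldermann, Lemgo, 1995.

\bibitem{gromov}
M.~Gromov.
\newblock Width and related invariants of {R}iemannian manifolds.
\newblock {\em Ast\'erisque}, 163--164:93--109, 1988.

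\bibitem{degroot}
J.~de~Groot and T.~Nishiura.
\newblock Inductive compactness as a generalization of semicompactness.
\newblock {\em Fund. Math.}, 58:201--218, 1966.

\bibitem{levsenko}
B.~T. Lev\v{s}enko.
\newblock Spaces of transfinite dimensionality.
\newblock {\em Mat. Sb.}, 67:255--266, 1965.

\bibitem{luxemburg}
L.~A. Luxemburg.
\newblock On compact metric spaces with noncoinciding transfinite dimensions.
\newblock {\em Pacific J. Math.}, 93:339--386, 1981.

\bibitem{may}
J.~P. May.
\newblock {\em Simplicial Objects in Algebraic Topology}.
\newblock Van Nostrand, Princeton, 1967.

\bibitem{ostrand}
P.~A. Ostrand.
\newblock Dimension of metric spaces and {H}ilbert's problem 13.
\newblock {\em Bull. Amer. Math. Soc.}, 71:619--622, 1965.

\bibitem{smirnov}
Yu.~M. Smirnov.
\newblock On universal spaces for certain classes of infinite-dimensional spaces.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 23:185--196, 1959.

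\end{thebibliography}

\end{document}
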